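\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Id}{\mathbf{I}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{i_theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Conservation laws for systems with arbitrary symbol]
{Conservation laws for multidimensional systems\\ with arbitrary symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary conditions for an analytic evolution system to have
conservation laws of arbitrarily high order. The number of space variables
is arbitrary, and the symbol may be singular, reducible or
non-diagonalizable. The first condition is a resonance between two formal
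exponents of the linearized system. When it fails for the leading terms, we
bound the order explicitly, with an optimal leading constant. The second
condition is the existence of a first integral of the bicharacteristic
flow. It implies that a system with nonzero characteristic determinant has
conservation laws of unbounded order only if one of its characteristic
branches is flat or linearly degenerate. These results extend Igonin's
symbol test to the cases where it is void, namely singular symbols and even
total parity.
\end{abstract}
\maketitle

\section{Introduction}

A complete list of the conservation laws of a system of PDEs usually rests
on an a priori bound for their order. Soliton equations admit no such
bound, so the obstructions that produce one also serve as integrability
tests. In this article we look for obstructions that require no
nondegeneracy of the system.

Consider an evolution system
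\begin{equation}\label{sys}
u_t=F(t,x,u,\dots,u_I,\dots),\qquad |I|\le N,
\end{equation}
where $u=(u^1,\dots,u^m)$, $x=(x_1,\dots,x_n)$, the $u_I$ are
$x$-derivatives, and $N\ge1$. Its symbol is the matrix
$A(q)=\sum_{|I|=N}(\partial F/\partial u_I)\,q^I$. Systems with higher
$t$-derivatives on the left and mixed derivatives of lower $t$-order on the
right take this form after adding unknowns.

Igonin \cite{ig} treated systems $\partial_t^hu=F$ without mixed
derivatives. He proved that if $N+h$ is odd and no two eigenvalues of $A$,
equal or not, have zero sum, then the order of every conservation law is at
most an explicit number $O\le N$. This test is void when $\det A=0$, for
example when the equations have different orders. It is also void when
$N+h$ is even, which includes all first order systems. The even case is
left open in \cite{ig}.

We replace the eigenvalues of $A$ by the \emph{exponents}
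$\La_1,\dots,\La_m$ of the system. These are finite sums of homogeneous
algebraic functions of $q$ of positive degrees, defined in
Section~\ref{exp}. Their leading terms $\la_j$, of degrees $\nu_j\le N$,
are found from a determinant. Those of degree $N$ are the nonzero
eigenvalues of $A$.

\begin{i_theorem}
For analytic systems the following holds.
\begin{enumerate}
\item If $\la_i(q)+\la_j(-q)\ne0$ for all $i,j$, then all conservation laws
of \eqref{sys} have order at most
\[
O+2\delta,\qquad \delta=\sum_{j=1}^m(N-\nu_j).
\]
The factor $2$ cannot be decreased.
\item If \eqref{sys} has conservation laws of unbounded order, then
$\La_i(q)+\La_j(-q)=0$ for some $i,j$. The pair can be chosen so that, if
$\nu_i=1$, the bicharacteristic field of $\la_i$ has a first integral that
is algebraic and homogeneous of nonzero degree in $q$.
\item Let a system of $m$ equations of total order $N$ in $m$ unknowns have
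nonzero characteristic determinant. If it has conservation laws of
unbounded order, then this determinant has a linear factor or a linearly
degenerate root. For a first order quasilinear system with diagonalizable
symbol that has neither, the order is at most $1$.
\end{enumerate}
\end{i_theorem}

Every analytic system that fails the test of \cite{ig} satisfies the
hypothesis of Statement 1, and for $h=1$ the bound is then exactly $O$.
Statements 2 and 3 apply in the even case too, and Statement 3 shows that
the symbol is restricted there as well. The conditions are necessary, not
sufficient. The bounds are explicit only where the theorem displays them.
Unlike \cite{ig}, we work with analytic rather than smooth functions.

We now describe earlier work. For $n=1$ and invertible $A$ with simple
spectrum, Mikhailov, Shabat and Yamilov \cite{msy} diagonalize the
linearization formally and derive an infinite chain of integrability
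conditions. This was carried over to degenerate systems of Boussinesq type
in \cite{hs}. Within those classes these chains say more than our theorem.
For $n>1$ the work after \cite{ig} that we know of concerns particular
families of equations; see \cite{va} and its references.

Our tools are adapted from linear theory. Proposition~\ref{nf} is a version
of the Turrittin--Levelt decomposition \cite{le}. Related decompositions
for microdifferential and pseudodifferential systems are due to Rodrigues
\cite{ro} and Matsumoto \cite{ma}, and the determinant comes from
\cite{sk,ma}. For a scalar linear equation it is classical that symbols of
symmetry operators are constant along bicharacteristics. The idea that wave
interactions obstruct additional integrals in several dimensions goes back
to Zakharov and Schulman \cite{zs}. Our contribution is the estimate of
Proposition~\ref{est} and the conditions of Section~\ref{nec}.

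Section~\ref{char} reduces the problem to an operator equation.
Section~\ref{exp} introduces the exponents, and Section~\ref{solve} uses
them to analyze that equation. The necessary conditions are proved in
Section~\ref{nec}. Section~\ref{ex} shows that the factor $2$ is optimal
and treats several systems to which the test of \cite{ig} does not apply.

\section{Characteristics and their linearizations}\label{char}

Fix a point of the infinite jet space at which $F$ is analytic. Let $K$ be
the field of germs at this point of complex meromorphic functions of
finitely many of the variables $t,x_j,u^i_I$. Conserved currents are taken
with components in $K$, so they may depend on $t$ and $x$. The total
derivatives $D_t,D_1,\dots,D_n$ by virtue of \eqref{sys} are commuting
derivations of $K$.

For a vector-function $f$ let $\ell_f=\sum_I(\partial f/\partial u_I)D^I$,
and put $\ell=\ell_F$. The order of $f$ is the order of $\ell_f$, or $-1$
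if $\ell_f=0$. For an operator $X$ we write $X^*$ for its formal adjoint
and $\dot X$ for the result of applying $D_t$ to its coefficients.

The \emph{order} of a conservation law with density $\rho$ is the order of
its \emph{characteristic} $\chi=\delta\rho/\delta u$. The characteristic
satisfies \cite[Chapter~5]{ol}
\begin{equation}\label{adj}
D_t\chi+\ell^*\chi=0 .
\end{equation}
We use only this equation, so our results hold for all its solutions.

Write $\ell^*=\sum f_ID^I$. Following \cite{ig}, let $O\ge-1$ be the least
integer such that all $f_I$ have order at most $N+O$. Then $O\le N$. Put
$S=\ell_\chi$. Since $\ell_{D_t\chi}=\dot S+S\ell$, linearization of
\eqref{adj} gives
\begin{equation}\label{op}
\dot S+S\ell+\ell^*S=R .
\end{equation}
Here $R$ comes from linearizing the coefficients $f_I$. Hence
$\ord R\le N+O$, whatever the order of $\chi$.

\section{Formal symbols and exponents}\label{exp}

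Let $L$ be the algebraic closure of $K(q_1,\dots,q_n)$. The derivations
$D_t,D_j,\partial_{q_j}$ extend uniquely to $L$ and commute. For
$k\in\mathbb Q$ put $L_k=\{a\in L:\sum q_j\partial_{q_j}a=ka\}$. The field
$L_0$ is algebraically closed, and $L_k=q_1^kL_0$.

Let $\Psi_e$ consist of the formal series $\sum_{k\le k_0}a_k$ with
$a_k\in L_k$ and $k\in\frac1e\mathbb Z$. Put $\Psi=\bigcup_e\Psi_e$. The
product
\[
a\circ b=\sum_I\frac1{I!}\,\partial_q^Ia\;D^Ib
\]
makes $\Psi$ a skew field. It contains the differential operators, with
$D_j$ represented by $q_j$. The order of a series is the degree of its
leading term, and the order of a matrix is the largest order of its
entries. Leading terms multiply. The commutator of two series has order at
most $\ord a+\ord b-1$, and its term of this degree is the bracket
\[
\{a,b\}=\sum_j(a_{q_j}D_jb-b_{q_j}D_ja)
\]
of their leading terms.

Extend $q\mapsto-q$ to a $K$-automorphism $\iota$ of $L$. The notation
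$a(-q)$ stands for $\iota a$. Transposition together with
$a^*=\sum_I\partial_q^ID^I(\iota a)/I!$ extends the adjoint to matrices
over $\Psi$.

In this section and the next, $\ell$ may be any $m\times m$ matrix over
$\Psi$. The columns $\Psi^m$ form a right $\Psi[D_t]$-module, where
\[
\eta\cdot D_t=\nabla\eta=\ell\eta-\dot\eta .
\]
Passing to the basis formed by the columns of an invertible matrix $g$
replaces $\ell$ by $\ell^g=g^{-1}(\ell g-\dot g)$. Equivalently,
$D_t-\ell^g=g^{-1}(D_t-\ell)g$.

For $\La\in\Psi$ set $\ep(\La)=\max(0,\ord\La-1)$. An \emph{exponent} is a
finite sum $\La$, possibly zero, of terms of degrees greater than
$\ep(\La)$. A matrix $\La\Id+B$ with $\ord B\le\ep(\La)$ is called
\emph{elementary} with exponent $\La$.

\begin{lemma}\label{sep}
Let $\ell_1,\ell_2$ be elementary with exponents $\La_1\ne\La_2$. Then the
map $X\mapsto\dot X+X\ell_2-\ell_1X$ is bijective and raises orders exactly
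by $\ord(\La_2-\La_1)$.
\end{lemma}
\begin{proof}
By the definition of an exponent, $\ord(\La_2-\La_1)$ exceeds both
$\ep(\La_1)$ and $\ep(\La_2)$. So the map multiplies the leading term of
$X$ by that of $\La_2-\La_1$, and it can be inverted term by term.
\end{proof}

\begin{proposition}\label{nf}
There is $g$ such that $\ell^g$ is block diagonal with elementary blocks
whose exponents are distinct. These exponents and the sizes of the blocks
do not depend on $g$.
\end{proposition}
\begin{proof}
Suppose first that the module is simple. Then it is generated by the basis
column $e_1$, and $e_1P=0$ for a monic $P\in\Psi_e[D_t]$ of degree $m$ and
some $e$. We construct an exponent $\La\in\Psi_e$ in steps, starting from
$\La=0$.

At a given step put $T=D_t-\La$ and $\ep=\ep(\La)$, and write
\[
P=\sum_{a=0}^mT^ap_a,\qquad
\nu=\max\Bigl(\ep,\ \max_{a<m}\frac{\ord p_a}{m-a}\Bigr).
\]
In the basis $e_1T^aq_1^{-a\nu}$, $0\le a<m$, the matrix of the module is
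$\La\Id+B$ with $\ord B\le\nu$. If $\nu=\ep$, it is elementary and we stop.

Let $\nu>\ep$. The part of $B$ of degree $\nu$ is a rescaled companion
matrix. Its characteristic polynomial is
$\bar P=\sum\bar p_a\tau^a\ne\tau^m$, where $\bar p_a$ is the term of $p_a$
of degree $(m-a)\nu$.

Assume that $\bar P$ has two different roots. After a change of basis over
$L_0$, the part of $B$ of degree $\nu$ consists of two diagonal blocks with
disjoint spectra. The corresponding Sylvester operator is invertible, so
\[
B_{22}X-XB_{11}=-B_{21}+XB_{12}X+\dot X-[\La,X]
\]
can be solved term by term with $\ord X<0$. This equation says that the
columns of $\binom{\Id}{X}$ span a submodule, which contradicts simplicity.

Thus $\bar P=(\tau-\la)^m$ with $\la=-\bar p_{m-1}/m\ne0$. In particular
$\nu\in\frac1e\mathbb Z$. Give $T$ the weight $\nu$. Since $\nu>\ep$, the
associated graded ring of $\Psi[T]$ is commutative, and $P-(T-\la)^m$ has
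weight less than $m\nu$. Replacing $\La$ by the exponent $\La+\la$
therefore decreases $\nu$. The values of $\nu$ at which we continue are
positive elements of $\frac1e\mathbb Z$, so the process stops.

In general, a composition series gives a block triangular matrix with
elementary diagonal blocks. By Lemma~\ref{sep}, the blocks that join
different exponents can be removed by unipotent changes of basis, one
superdiagonal after another. Now group the blocks with equal exponents. The
change of basis $\diag(q_1^{-c}\Id,q_1^{-2c}\Id,\dots)$ with large $c$
makes each group elementary.

A matrix $g$ relating two such forms $\ell',\ell''$ satisfies
$\dot g+g\ell''-\ell'g=0$. By Lemma~\ref{sep}, its blocks between different
exponents vanish. This proves uniqueness.
\end{proof}

We call $\La_1,\dots,\La_m$, listed with multiplicities, the
\emph{exponents of} $\ell$. Their leading terms and degrees are denoted by
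$\la_j$ and $\nu_j$, with $\la_j=0$ if $\La_j=0$. The proof shows that the
exponents of a submodule form a sublist.

The $\la_j$ can be computed without finding $g$. Give $D_t$ a weight
$\nu>0$, and let $\sigma_\nu(P)\in L[\tau]$ be the part of highest weight
of $P\in\Psi[D_t]$, with $\tau$ in place of $D_t$. The map $\sigma_\nu$ is
multiplicative. It can therefore be composed with the Dieudonn\'e
determinant over the skew field of fractions of $\Psi[D_t]$, as in
\cite{sk,ma}.

The resulting determinant is multiplicative. Suppose that the $(i,j)$ entry
of a matrix has weight at most $\kappa_i-\mu_j$, and that the terms of
these weights form a nonsingular matrix. Then Gaussian elimination shows
that the determinant is the ordinary determinant of the latter matrix.

Let $d_\nu(\tau)$ be the determinant of $D_t-\ell$. By
Proposition~\ref{nf},
\begin{equation}\label{det}
d_\nu(\tau)=\prod_{j=1}^m\sigma_\nu(D_t-\la_j).
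\end{equation}
So the $\la_j$ of degree $\nu$ are the nonzero roots of $d_\nu$. If
$\ord\ell\le N$, then $d_\nu=\tau^m$ for $\nu>N$, whence $\nu_j\le N$. If
\eqref{sys} arose by taking $t$-derivatives as new unknowns, elementary
operations eliminate them again. Up to sign, $d_\nu$ is then the
determinant of the linearization of the original system.

\section{Solving the operator equation for the leading terms}\label{solve}

For any columns $\xi,\eta$, equation \eqref{op} gives
\begin{equation}\label{pair}
D_t(\xi^*S\eta)+(\nabla\xi)^*S\eta+\xi^*S\,\nabla\eta=\xi^*R\eta,
\end{equation}
where $D_t$ acts on coefficients. We first obtain an estimate that does not
involve the matrix $g$.

\begin{proposition}\label{est}
Let $\ord\ell\le N$ and $\la_i+\iota\la_j\ne0$ for all $i,j$. Put
$\delta=\sum_j(N-\nu_j)$. Then \eqref{op} implies
\[
\ord S\le\ord R-N+2\delta .
\]
\end{proposition}
\begin{proof}
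The hypothesis with $i=j$ shows that all $\la_j$ are nonzero, so all
$\nu_j$ are positive. Suppose that an entry $S_{ij}$ violates the estimate.

Let $P=\sum_{a=0}^kD_t^ap_a$ be the monic operator of least degree with
$e_iP=0$. The submodule generated by $e_i$ is given by the companion matrix
of $P$, and its determinant is $\sigma_\nu(P)$. Hence $\sigma_\nu(P)$ is
the product of $k$ of the factors in \eqref{det}, the same ones for all
$\nu$. Let $\al_1\le\dots\le\al_k$ be the degrees of the corresponding
exponents. Put $\al_0=0$, $\al_{k+1}=\infty$, and
\[
W_a=\al_1+\dots+\al_a,\qquad I_\nu=\{a:\al_a\le\nu\le\al_{a+1}\}.
\]
The weight of $P$ is $\sum_{c=1}^k\max(\nu,\al_c)$. It is at least
$a\nu+W_k-W_a$, with equality exactly for $a\in I_\nu$. Therefore
\[
\ord p_a\le W_k-W_a,\qquad \sigma_\nu(P)=\sum_{a\in I_\nu}\bar p_a\tau^a,
\]
where $\bar p_a$ is the term of degree $W_k-W_a$. The first and last
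coefficients of this sum are nonzero. We mark the same objects for $e_j$ by
primes.

For $0\le a\le k$ and $0\le b\le k'$ set
\[
\beta_{ab}=(\nabla^ae_i)^*S\,\nabla^be_j,\qquad
\mu=\max_{a,b}(\ord\beta_{ab}-W_a-W'_b).
\]
Since $\beta_{00}=S_{ij}$, we have $\mu>\ord R-N+2\delta$. Let
$\bar\beta_{ab}$ be the term of $\beta_{ab}$ of degree $\mu+W_a+W'_b$. Not
all of these vanish. The relations $e_iP=e_jP'=0$ give
\begin{equation}\label{rel}
\sum_a\iota(\bar p_a)\,\bar\beta_{ab}=0,\qquad
\sum_b\bar\beta_{ab}\,\bar p'_b=0 .
\end{equation}

For $a<k$ and $b<k'$, formula \eqref{pair} shows that
$\dot\beta_{ab}+\beta_{a+1,b}+\beta_{a,b+1}$ has order at most
$\ord R+(a+b)N$. We have $(a+1)N-W_{a+1}\le\delta$ and
$bN-W'_b\le\delta$, so this order is less than $\mu+W_{a+1}+W'_b$. The same
holds for $\ord\dot\beta_{ab}$, because $\al_{a+1}>0$. In degree
$\mu+W_a+W'_b+\max(\al_{a+1},\al'_{b+1})$ we thus obtain
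\begin{equation}\label{three}
\begin{aligned}
\bar\beta_{a+1,b}&=0&&\text{if }\al_{a+1}>\al'_{b+1},\\
\bar\beta_{a,b+1}&=0&&\text{if }\al_{a+1}<\al'_{b+1},\\
\bar\beta_{a+1,b}+\bar\beta_{a,b+1}&=0&&\text{if }\al_{a+1}=\al'_{b+1}.
\end{aligned}
\end{equation}

Let $\nu$ run through the distinct values among
$\al_1,\dots,\al_k,\al'_1,\dots,\al'_{k'}$ in increasing order. The
rectangles $I_\nu\times I'_\nu$ form a chain from $(0,0)$ to $(k,k')$, in
which the upper corner of each is the lower corner of the next. By the
first two lines of \eqref{three}, $\bar\beta$ vanishes outside the chain.
By the third, on each rectangle $\bar\beta_{ab}=(-1)^a\gamma_{a+b}$ for
some $\gamma_c\in L$.

Take a rectangle $[a_0,a_1]\times[b_0,b_1]$ of the chain. Assume
inductively that $\bar\beta$ vanishes on the earlier ones, except possibly
at $(a_0,b_0)$. The lines $b=\mathrm{const}<b_1$ and $a=\mathrm{const}<a_1$
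meet no later rectangle, so \eqref{rel} gives
\[
\sum_{a=a_0}^{a_1}(-1)^a\iota(\bar p_a)\gamma_{a+b}=0\ \ (b_0\le b<b_1),
\qquad
\sum_{b=b_0}^{b_1}\bar p'_b\gamma_{a+b}=0\ \ (a_0\le a<a_1).
\]
This is a square system for the $\gamma_c$ with $a_0+b_0\le c<a_1+b_1$. Its
matrix is the Sylvester matrix of two polynomials, one of which may be a
nonzero constant. The roots of the first are among
$-\iota\la_1,\dots,-\iota\la_m$, and those of the second are among
$\la_1,\dots,\la_m$. So the matrix is nonsingular, and $\bar\beta$ vanishes
on the rectangle except possibly at $(a_1,b_1)$.

At the end only $\bar\beta_{kk'}$ remains. It vanishes by \eqref{rel},
since $p_k=1$. This is a contradiction.
\end{proof}

Now we allow the leading terms to cancel. To an exponent with leading term
$\la$ of degree $\nu$ we attach the following derivation of $L$:
\[
H=\begin{cases}
D_t&\text{if $\nu<1$ or $\la=0$},\\
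D_t-\{\la,\cdot\}&\text{if }\nu=1,\\
-\{\la,\cdot\}&\text{if }\nu>1.
\end{cases}
\]
For $\nu=1$ this is the \emph{bicharacteristic field}. On each solution of
\eqref{sys} it is the Hamiltonian field of $\tau-\la$.

Let $\ell^g=\diag(\ell_1,\ell_2,\dots)$ be as in Proposition~\ref{nf}, and
let $\La_{(a)}$ be the exponent of $\ell_a$. Denote by $S^{ab}$ and
$R^{ab}$ the blocks of $g^*Sg$ and $g^*Rg$.

\begin{proposition}\label{block}
Consider a family of solutions $(S,R)$ of \eqref{op} in which $\ord R$ is
bounded above and $\ord S^{ab}$ is not. Then
$\La_{(b)}+\iota\La_{(a)}=0$. Moreover, the derivation $H$ of $\La_{(b)}$
annihilates a nonzero $\varphi\in L_k$ for some $k\ne0$.
\end{proposition}
\begin{proof}
By \eqref{pair},
\begin{equation}\label{ab}
\dot S^{ab}+S^{ab}\ell_b+\ell_a^*S^{ab}=R^{ab}.
\end{equation}
The matrix $-\ell_a^*$ is elementary with exponent $-\iota\La_{(a)}$, so
the first claim follows from Lemma~\ref{sep}.

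Write $\ell_b=\La\Id+B$ and $-\ell_a^*=\La\Id+B'$. Let $\bar B,\bar B'$ be
the terms of degree $\ep=\ep(\La)$. If the leading term $s$ of $S^{ab}$ has
sufficiently high degree, the part of \eqref{ab} of degree $\deg s+\ep$ is
the transport equation
\begin{equation}\label{tr}
Hs=\bar B's-s\bar B .
\end{equation}
This equation is the same for all members of the family, and it has nonzero
homogeneous solutions of infinitely many degrees.

Matrices of a fixed size form a finite-dimensional space over $L$. Hence we
can choose such solutions $s_0,\dots,s_p$ of distinct degrees, with
$s_1,\dots,s_p$ independent over $L$ and $s_0=\sum c_is_i$. Applying $H$ to
this relation gives $Hc_i=0$. Applying $\sum q_j\partial_{q_j}$ shows that
$c_i$ is homogeneous of degree $\deg s_0-\deg s_i\ne0$. Take any nonzero
$c_i$ as $\varphi$.
\end{proof}

\section{Necessary conditions for conservation laws of high order}
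\label{nec}

Proposition~\ref{est} and the inequality $\ord R\le N+O$ give the
following.

\begin{theorem}\label{bound}
If $\la_i+\iota\la_j\ne0$ for all $i,j$, then every conservation law of
\eqref{sys} has order at most $O+2\delta$, which is less than $(2m+1)N$.
\end{theorem}

\begin{remark}
For the systems $\partial_t^hu=F$ of \cite{ig} we have
$d_{N/h}=\pm\det(\tau^h\Id-A)$. If $A$ is nonsingular, all $\la_j^h$ are
eigenvalues of $A$. A relation $\la_i=-\iota\la_j$ then gives two
eigenvalues with ratio $(-1)^{N+h}$. So Theorem~\ref{bound} applies
whenever the test of \cite{ig} does. For $h=1$ we then have $\delta=0$. For
$h>1$ the bound of \cite{ig} is smaller than ours.
\end{remark}

\begin{theorem}\label{res}
If \eqref{sys} has conservation laws of unbounded order, then there are
$i,j$ such that $\La_i+\iota\La_j=0$ and the derivation $H$ of $\La_i$ has
a nonzero first integral in $L$, homogeneous of nonzero degree.
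\end{theorem}
\begin{proof}
The matrix $g$ is fixed, so $\ord g^*Sg$ is unbounded together with
$\ord S$. Hence some block has unbounded order, and
Proposition~\ref{block} applies.
\end{proof}

For $\nu_i\ne1$ an integral always exists, namely $q_1$ or $\la_i$. What
remains in that case is the resonance and the solvability of \eqref{tr}.
For $\nu_i=1$ the integral restricts the symbol, as we now show.

Let \eqref{sys} be the evolution form of a system
$\partial_t^{h_i}u^i=F^i$, $i=1,\dots,l$, with linearization $\mathcal L$.
Assume that $\mathcal L_{ij}$ has order at most $\kappa_i-\mu_j$ in all the
derivatives $D_t,D_1,\dots,D_n$, for some integers $\kappa_i,\mu_j$. Let
$a(\xi)$, $\xi=(\xi_0,\dots,\xi_n)$, be the matrix of the terms of these
orders, and assume that the \emph{characteristic determinant} $\det a$ is
nonzero. Then $d_1=\pm\det a(\tau,q)$.

Put $\mathcal D=K[D_t,D_1,\dots,D_n]$. The differentials $df$, $f\in K$,
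taken modulo $dt$ and $dx_j$, span the module
$M=\mathcal D^l/\mathcal D^l\mathcal L$. Filter it by giving $D^Jdu^j$ the
degree $|J|+\mu_j$. Since $\det a\ne0$, the leading part of
$Q\mathcal L$ for a row $Q$ is the leading part of $Q$ times $a$. Hence
\[
\operatorname{gr}M=K[\xi]^l/K[\xi]^la .
\]
Extend $d$ to a map $L\to L\otimes_KM$ by $dq_j=0$. It commutes with
$D_t$, $D_j$ and $\partial_{q_j}$.

Let $\la\in L_1$ be a root of $\det a(\tau,q)$. Let the row $\la'(\xi)$
represent the leading part of $d\la$, with $\la'=0$ if $d\la=0$. We call
$\la$ \emph{flat} if it is a linear form in $q$ with coefficients algebraic
over $K$. We call it \emph{linearly degenerate} if
\[
\la'(\la,q)\,r=0\quad\text{for all }r\in\ker a(\la,q).
\]
For first order quasilinear systems this is the condition
$r\cdot\partial\la/\partial u=0$ of Lax \cite{lax}.

\begin{theorem}\label{ld}
Under these assumptions, if the exponent $\La_i$ in Theorem~\ref{res} has
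degree $1$, then $\la_i$ is flat or linearly degenerate.
\end{theorem}
\begin{proof}
Suppose that $\la=\la_i$ is not flat and $d\la\ne0$. Put
$\eta(\xi)=\xi_0-\sum\la_{q_j}\xi_j$. If $\eta$ divided
$\det a\in K[\xi]$, its coefficients would be algebraic over $K$, and
$\la=\sum\la_{q_j}q_j$ would be flat. So $\eta$ does not divide $\det a$.

It follows that multiplication by $\eta$ is injective on
$L\otimes\operatorname{gr}M$. Indeed, $\eta v=wa$ implies $wa\equiv0$
modulo $\eta$. Then $\eta$ divides $w$, and $v\in L[\xi]^la$.

Let $H\varphi=0$, where $0\ne\varphi\in L_k$ and $k\ne0$. Applying $d$
gives
\[
\Bigl(D_t-\sum\la_{q_j}D_j\Bigr)d\varphi+\sum\varphi_{q_j}D_j\,d\la
=\sum(D_j\varphi)\,\partial_{q_j}d\la-\sum(D_j\la)\,\partial_{q_j}d\varphi .
\]
The operators $\partial_{q_j}$ preserve the filtration. If $d\varphi$ had
higher degree than $d\la$, its leading part would be annihilated by $\eta$,
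which is impossible. So $d\varphi$ has a class $\varphi'$ in the degree of
$\la'$, and
\[
\eta\,\varphi'+\Bigl(\sum\varphi_{q_j}\xi_j\Bigr)\la'\in L[\xi]^la .
\]
Substitute $\xi=(\la,q)$ and multiply by $r\in\ker a(\la,q)$. By Euler's
identity $\eta$ becomes zero, and we get $k\varphi\,\la'(\la,q)r=0$.
\end{proof}

Now take any analytic system of $m$ equations of total order $N$ in $m$
unknowns, with $\det a\ne0$ at the chosen jet. After a linear change of the
independent variables it can be solved for $\partial_t^Nu$. This multiplies
characteristics by a fixed invertible matrix of functions, so it preserves
boundedness of their orders. We use such variables to define the roots.

\begin{theorem}\label{ck}
If such a system has conservation laws of unbounded order, then $\det a$
has a linear factor over the algebraic closure of $K$ or a linearly
degenerate root.
\end{theorem}
\begin{proof}
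The evolution form has $mN$ unknowns, and $\det a$ has degree $mN$ in
$\tau$. If there is no linear factor, then no root is flat, and in
particular no root is zero. By \eqref{det}, all exponents have degree $1$.
It remains to apply Theorems~\ref{res} and~\ref{ld}.
\end{proof}

For the systems of \cite{ig} the characteristic determinant is
$\det(\tau^h\Id-A)$ if $N=h$, and $\pm\det A$ if $N>h$. Whenever it is
nonzero, Theorem~\ref{ck} gives a condition on the symbol, for either
parity of $N+h$.

\begin{remark}
Both alternatives are needed. The linear wave equation with $n\ge2$ has no
flat root. The root of $u_t=uu_x$ is flat and not linearly degenerate, and
the densities $u_x\bigl((u_x^{-1}D_x)^kx\bigr)^2$, $k\ge2$, are conserved.
\end{remark}

For first order systems the bound can be made explicit.

\begin{theorem}\label{hyd}
Consider a system $u_t=\sum A^j(t,x,u)u_{x_j}+G(t,x,u)$. Suppose that
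$A=\sum A^jq_j$ is diagonalizable over $L$, and that no eigenvalue is flat
or linearly degenerate. Then all conservation laws have order at most $1$.
\end{theorem}
\begin{proof}
Write $\partial_w=w\cdot\partial/\partial u$. We have $\ell=A+B$, where
$Bw=\sum(\partial_wA^j)u_{x_j}+\partial_wG$, and $\ord R\le1$. Suppose that
$S=s+s'+\dots$ has order $k\ge2$, with $s$ and $s'$ of degrees $k$ and
$k-1$. In degrees $k+1$ and $k$, equation \eqref{op} gives $sA=A^ts$ and
\begin{multline}\label{sub}
D_ts-\sum(A^j)^tD_js+\sum s_{q_j}D_jA+sB+B^ts-\sum(D_jA^j)^ts\\
=A^ts'-s'A .
\end{multline}
Let $\Pi$ be the spectral projector of an eigenvalue $\la$. Then
$s\Pi=\Pi^ts$, so $s$ is the sum of the matrices $\phi=\Pi^ts\Pi$ over all
eigenvalues. Also $\Pi(\partial A)\Pi=(\partial\la)\Pi$ for every
derivation $\partial$. Multiply \eqref{sub} by $\Pi^t$ on the left and by
$\Pi$ on the right. The right-hand side disappears.

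Suppose that the highest derivatives of $u$ in $s$ have order $\kappa\ge1$.
For an entry $f$ of $\phi$, form the row
$\sum_{|I|=\kappa}(\partial f/\partial u_I)p^I$ in new variables $p$. The
terms containing derivatives of order $\kappa+1$ show that this row is
annihilated by $A(p)-(\sum\la_{q_j}p_j)\Id$. This matrix is nonsingular, as
in the proof of Theorem~\ref{ld}. So all these rows vanish, a
contradiction. Thus $s$ depends only on $t,x,u,q$.

The projected equation is now affine in the $u_{x_j}$. Choose $r=\Pi r$
with $c=\partial_r\la\ne0$, and evaluate the linear part at
$u_{x_j}=q_jr$. Then $D_j$ becomes $q_j\partial_r$ and $D_t$ becomes
$\la\partial_r$, so the first two terms cancel. The matrix $\Pi B\Pi$
becomes $C\colon w\mapsto(\partial_{\Pi w}\la)r$. By Euler's identity,
\[
(k-1)c\,\phi+\phi C+C^t\phi=0 .
\]
The eigenvalues of $C$ lie in $\{0,c\}$. Hence those of the operator acting
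on $\phi$ lie in $\{(k-1)c,\,kc,\,(k+1)c\}$ and are nonzero. So every
$\phi$ vanishes, contrary to $s\ne0$.
\end{proof}

\section{Examples}\label{ex}

Below $\Delta$ is the Laplacian in $x$, and $Q=\sum q_j^2$.

\subsection{Optimality of the factor 2}
Let $n=1$, $p\ge0$, and
\[
u^j_t=u^j_{xx}+u^{j+1}_{xxxx}\quad(0\le j\le p,\ u^{p+1}=0),\qquad
z_t=z_{xx}+(u^0_{xxxx})^2 .
\]
Here $m=p+2$ and $N=O=4$. The linearization is triangular, so all $\la_j$
equal $q^2$ and $\delta=2m$. Theorem~\ref{bound} gives the bound $4m+4$.

Write the first equations as $u_t=(D^2+JD^4)u$. Put
$\mathcal J(X)=XJ+J^tX$, and let $E_{ab}$ be the matrix units. Then
$\mathcal J^{2p}E_{00}=\binom{2p}pE_{pp}$ and $\mathcal J^{2p+1}E_{00}=0$.
Hence the self-adjoint operator
\[
V=\frac12\sum_{j=0}^{2p}\Bigl(-\frac12\Bigr)^j\mathcal J^j(E_{00})\,D^{6+2j}
\]
satisfies $2D^2V+D^4\mathcal J(V)=E_{00}D^8$. It follows that
$D_t(u^tVu)$ equals $(u^0_{xxxx})^2$ modulo total $x$-derivatives.

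So $z-u^tVu$ is a conserved density. Its characteristic $(-2Vu,1)$ has
order $4m-2=2\delta-2$. Since $\delta$ is arbitrarily large and $O$ is
fixed, the factor $2$ cannot be decreased.

\subsection{A thermoelastic plate}
The system
\[
u_{tt}=-\Delta^2u-\Delta\theta+f(u),\qquad
\theta_t=\Delta\theta+\Delta u_t,\qquad f''\ne0,
\]
contains a mixed derivative. In the unknowns $(u,u_t,\theta)$ its symbol is
nilpotent. We find
\[
d_2=\tau^3-Q\tau^2+2Q^2\tau-Q^3 .
\]
The odd and even parts of this polynomial in $\tau$ are coprime, so
Theorem~\ref{bound} applies.

Proposition~\ref{est} gives more after the change of basis
$g=\diag(1,q_1^2,q_1^2)$. The matrix $\ell^g$ has order $2$ and $\delta=0$.
The only possibly nonzero entry of $R$ is the function $R_{11}$. Hence
$\ord g^*Sg\le-2$. As $g^*Sg$ is a differential operator, $S=0$.

Thus $\chi$ depends only on $t,x$. The first component of \eqref{adj}
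contains $f'(u)\chi_2$, which forces $\chi_2=0$. What remains is
\[
\partial_t\chi_1=0,\qquad \chi_1+\Delta\chi_3=0,\qquad
\partial_t\chi_3+\Delta\chi_3=0 .
\]
Therefore the conservation laws are exactly those with densities
\[
(\psi-t\Delta\psi)\,\theta-u\,\Delta\psi,\qquad
\psi=\psi(x),\quad\Delta^2\psi=0 .
\]

\subsection{Third order systems}
In both of the following systems $N+h$ is even and $\det A\ne0$. First let
\[
u_t=a(D)u+b(D)v+f_1,\qquad v_t=a(D)v+f_2,
\]
where $a,b$ are nonzero cubic forms and $f_1,f_2$ have order at most $2$.
Assume that $c=\sum_{|I|=2}(\partial f_2/\partial u_I)q^I$ is nonzero.

After the change of basis $\diag(1,q_1^{-1/2})$, the matrix $\ell-a\Id$ has
order $5/2$, and its leading term has eigenvalues $\pm\sqrt{bc}$. Splitting
as in Proposition~\ref{nf}, we see that the exponents are the roots of
$(\tau-a)^2=bc$. The functions $-\iota\La_j$ are the roots of
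$(\tau-a)^2=-bc$. So the leading terms cancel but the exponents do not, and
the orders of conservation laws are bounded by Theorem~\ref{res}.

Next let $n\ge3$ and
\[
u_t=\sum_{j=1}^na_j(u)\,\partial_{x_j}^3u+f,
\]
where $u$ has any number of components, the $a_j$ are nonvanishing scalar
functions, and $f$ has order at most $2$. The form $\sum a_jq_j^3$ has no
linear factor. Take $x_1$ as the evolution variable. The kernel at each
root is the whole space, so a root is linearly degenerate only if it does
not depend on $u$. By Theorem~\ref{ck}, conservation laws of unbounded
order require all ratios $a_j/a_1$ to be constant.

\subsection{Nonlinear waves coupled to heat conduction}
Let $n\ge2$, $u=(u^1,\dots,u^p)$, and
\[
u_{tt}=c(u,\theta)^2\Delta u+f_1,\qquad \theta_t=\Delta\theta+f_2,
\]
where $f_1,f_2$ depend on $t,x,u,\theta$ and the first derivatives of $u$.
Assume that $\partial c/\partial u\ne0$. The characteristic determinant
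$-Q(\tau^2-c^2Q)^p$ is reducible, and it has multiple factors for $p>1$.

By \eqref{det}, one exponent has leading term $Q$, and it cancels with no
exponent. The others have leading terms $\pm c\sqrt Q$, which are not flat.
The corresponding kernels consist of all the $u$-directions, so these roots
are not linearly degenerate. By Theorems~\ref{res} and~\ref{ld}, the
conservation laws have bounded order for every choice of $f_1$ and $f_2$.

\begin{thebibliography}{99}

\bibitem{hs}
R.~Hern\'andez Heredero and V.~Sokolov.
Integrability conditions for Boussinesq type systems.
arXiv:2406.19919.

\bibitem{ig}
S.~Igonin.
Conservation laws for multidimensional systems and related linear algebra
problems. \emph{J. Phys. A} \textbf{35} (2002), 10607--10617;
arXiv:nlin/0203051.

\bibitem{lax}
P.~D.~Lax.
Hyperbolic systems of conservation laws II.
\emph{Comm. Pure Appl. Math.} \textbf{10} (1957), 537--566.

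\bibitem{le}
A.~H.~M.~Levelt.
Jordan decomposition for a class of singular differential operators.
\emph{Ark. Mat.} \textbf{13} (1975), 1--27.

\bibitem{ma}
W.~Matsumoto.
The Cauchy problem for systems through the normal form of systems and
theory of weighted determinant.
\emph{S\'emin. \'Equ. D\'eriv. Partielles} (1998--1999), Exp.~18.

\bibitem{msy}
A.~V.~Mikhailov, A.~B.~Shabat and R.~I.~Yamilov.
The symmetry approach to the classification of nonlinear equations.
Complete lists of integrable systems.
\emph{Russian Math. Surveys} \textbf{42} (1987), no.~4, 1--63.

\bibitem{ol}
P.~J.~Olver.
\emph{Applications of Lie Groups to Differential Equations}.
Springer-Verlag, New York, 1993.

\bibitem{ro}
R.~Rodrigues.
D\'ecomposition formelle d'un syst\`eme microdiff\'erentiel aux points
g\'en\'eriques. \emph{Ann. Inst. Fourier} \textbf{42} (1992), 779--803.

\bibitem{sk}
M.~Sato and M.~Kashiwara.
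The determinant of matrices of pseudo-differential operators.
\emph{Proc. Japan Acad.} \textbf{51} (1975), 17--19.

\bibitem{va}
J.~Va\v s\'\i\v cek.
Complete characterization of nontrivial local conservation laws and
nonexistence of local Hamiltonian structures for generalized
Infeld--Rowlands equation. arXiv:2301.05189.

\bibitem{zs}
V.~E.~Zakharov and E.~I.~Schulman.
Degenerative dispersion laws, motion invariants and kinetic equations.
\emph{Physica D} \textbf{1} (1980), 192--202.

\end{thebibliography}
\end{document}
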